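# Carriers of highly singular generalized functions: arbitrary decay rates and arbitrary sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smirnov proved density, union and intersection theorems for carrier cones of functionals on the spaces $\mathcal E^\beta_\alpha$ of entire test functions, assuming power growth of $\alpha$ and convexity of $\beta$. We remove every hypothesis on $\alpha$ except monotonicity, and we show that convexity of $\beta$ cannot be removed. We extend the density and union theorems from cones to arbitrary sets, and give a necessary and sufficient condition for the intersection theorem. We determine all compactifications of $\mathbb R^k$ in which every functional has a smallest carrier. The method also applies to the Gelfand–Shilov spaces $S^\nu$, $0\le\nu<1$, where it settles a question left open by Soloviev.

## 1. Known results

Write $z=x+iy\in\mathbb C^k$. Let $|\cdot|$ be the Euclidean norm and $\delta_F(x)$ the distance from $x$ to a nonempty set $F\subset\mathbb R^k$. A *conic neighbourhood* of a cone $U$ is a cone $W\supset U$ such that $W\setminus\{0\}$ is open.

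For nondecreasing functions $\alpha,\beta$, the space $\mathcal E^\beta_\alpha(U)$ consists of the entire functions satisfying
$$|f(z)|\le C\exp\big(-\alpha(|x|/n)+\beta(n|y|)+\beta(n\delta_W(x))\big)\tag{1}$$
for some $C$, $n$ and some conic neighbourhood $W$ of $U$. It has the inductive limit topology.

For $\alpha(s)=s^{1/\mu}$ and $\beta(s)=s^{1/(1-\nu)}$, $0\le\nu<1$, this is the Gelfand–Shilov space $S^\nu_\mu(U)$. Replacing $Ce^{-\alpha(|x|/n)}$ by $C_N(1+|x|)^{-N}$, for all $N$, gives the (LF)-space $S^\nu(U)$. In particular, $S^0(\mathbb R^k)$ is the Fourier image of $C_c^\infty(\mathbb R^k)$.

A closed cone $K$ *carries* a functional on the space over $\mathbb R^k$ if the functional extends continuously to the space over $K$. The theory rests on three statements.

- **(D)** The space over $\mathbb R^k$ is dense in the space over any cone.
- **(U)** A functional carried by $K_1\cup K_2$ is a sum of functionals carried by $K_1$ and by $K_2$.
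- **(I)** A functional carried by both $K_1$ and $K_2$ is carried by $K_1\cap K_2$.

The best previous results known to me are the following.

1. Soloviev [So1, So2] proved (D), (U) and (I) for $S^\nu_\mu$.
2. Smirnov [Sm1, Theorem 1] proved them for nontrivial $\mathcal E^\beta_\alpha$. He assumed that $\alpha,\beta$ are continuous, increasing and unbounded, that $\beta$ is convex, and that $\alpha(s)/s^\varkappa$ is eventually nondecreasing for some $\varkappa>0$.
3. Soloviev [So3, So4] proved (D) and (I) for $S^\nu$, but obtained (U) only when $K_1\cap K_2=\{0\}$. In [So4, end of §6] he left open whether $S^\nu(K_1\cup K_2)$ has the topology induced by $S^\nu(K_1)\oplus S^\nu(K_2)$. In [So3, §2] and [So5, §2] he also asked whether $S^0(K)$ is complete and Montel.

For $\beta(s)=s$, carrier cones in different spaces are compared in [So5, Sm3]. The paper [Sm2] treats a limiting case with trivial test space, which we do not consider. All these works concern cones.

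## 2. New results

Except in Theorem 5, $\beta:[0,\infty)\to[0,\infty)$ is convex, $\beta(0)=0$ and $\beta\not\equiv0$. Adding constants to $\alpha$ or $\beta$ does not change the spaces. We treat two cases together.

- **Case (E).** The function $\alpha:[0,\infty)\to[0,\infty)$ is any nondecreasing function with $\mathcal E^\beta_\alpha(\mathbb R^k)\ne\{0\}$. Put $\lambda(x)=1$.
- **Case (S).** We have $\alpha=0$, and $\beta(2s)\le C\beta(s)$ for large $s$. Put $\lambda(x)=\log(e+|x|)$.

Let $\mathcal L$ be the lattice of 1-Lipschitz functions $d:\mathbb R^k\to[0,\infty)$, with $\wedge=\min$ and $\vee=\max$. Fix $\tau\in\{0,1\}$. For $d\in\mathcal L$ and an integer $n\ge1$, put
$$d^{(n)}(x)=\max\big(d(x)-\tau|x|/n,\,0\big),$$
$$\rho_{d,n}(z)=-\alpha(|x|/n)+\beta(n|y|)+\beta\big(nd^{(n)}(x)\big).$$
Let $X_n(d)$ be the Fréchet space of entire functions for which all the norms
$$\|f\|_{d,n,N}=\sup_z|f(z)|\,e^{N\lambda(x)-\rho_{d,n}(z)},\qquad N\ge0,$$
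are finite. In case (E) it is a Banach space. Put $X(d)=\varinjlim X_n(d)$ and $X=X(0)$. Let $X'(d)$ be the set of $u\in X'$ that extend continuously to $X(d)$.

Thus $X=\mathcal E^\beta_\alpha(\mathbb R^k)$ in case (E), and case (S) includes $X=S^\nu(\mathbb R^k)$. We shall see that $\tau=1$, $d=\delta_K$ gives the space over a closed cone $K$. The choice $\tau=0$, $d=\delta_F$ attaches a space to an arbitrary set $F$, without passing to a neighbourhood.

**Theorem 1.** *In both cases, for both values of $\tau$, and for all $d,d_1,d_2\in\mathcal L$, the following hold.*

*(a) $X$ is sequentially dense in $X(d)$.*

*(b) The sequence*
$$0\to X(d_1\wedge d_2)\to X(d_1)\oplus X(d_2)\to X(d_1\vee d_2)\to0,$$
*with maps $f\mapsto(f,f)$ and $(f_1,f_2)\mapsto f_1-f_2$, is exact. The first map is a topological embedding and the second is open.*

*(c) $X'(d_1\wedge d_2)=X'(d_1)+X'(d_2)$ and $X'(d_1\vee d_2)=X'(d_1)\cap X'(d_2)$.*

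*(d) $X'(d_2)\subset X'(d_1)$ if and only if*
$$\forall n\ \exists m,C:\qquad \rho_{d_1,n}(x)\le\rho_{d_2,m}(x)+C\lambda(x)\quad(x\in\mathbb R^k).\tag{2}$$

**Corollary 2.** *Statements (D), (U) and (I) hold for every nontrivial $\mathcal E^\beta_\alpha$ with $\alpha$ nondecreasing, and for every $S^\nu$, $0\le\nu<1$. For all closed cones $K_1,K_2$, the space $S^\nu(K_1\cup K_2)$ has the topology induced by $S^\nu(K_1)\oplus S^\nu(K_2)$.*

This contains Smirnov's theorem and answers Soloviev's first question. It allows, for example, $\alpha(s)=\log\log(e+s)$, step functions, and $\alpha=0$.

Say that a nonempty set $F$ *sharply carries* $u$ if $u\in X'(\delta_F)$ with $\tau=0$.

**Corollary 3.** *For sharp carriers, (D) and (U) hold for all nonempty subsets of $\mathbb R^k$. The statement "every functional sharply carried by both $F_1$ and $F_2$ is sharply carried by $F$" holds if and only if (2) holds with $d_1=\delta_F$ and $d_2=\delta_{F_1}\vee\delta_{F_2}$. For nontrivial $S^\nu_\mu$, this condition is*
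$$\forall\varepsilon>0\ \exists C:\qquad\delta_F\le C(1+\delta_{F_1}+\delta_{F_2})+\varepsilon|x|^{(1-\nu)/\mu}.$$
*For $S^\nu$, it is*
$$\exists C:\qquad\delta_F\le C\big(\delta_{F_1}+\delta_{F_2}+\log^{1-\nu}(e+|x|)\big).$$

Cones resolve only distances comparable with $|x|$. Corollary 3 identifies the exact resolution: the invisible distances are $o(|x|^{(1-\nu)/\mu})$ for $S^\nu_\mu$ and $O(\log^{1-\nu}|x|)$ for $S^\nu$.

Now take $\tau=0$ and let $Y$ be a Hausdorff compactification of $\mathbb R^k$. For open $O\subset Y$, let $d_O$ be the distance to $(O\cap\mathbb R^k)\cup\{0\}$. A closed set $K\subset Y\setminus\mathbb R^k$, possibly empty, is a *$Y$-carrier* of $u$ if $u\in X'(d_O)$ for every open $O\supset K$. For the radial compactification, these are the carrier cones.

Call $Y$ *sublinear* if $\phi(x_j)-\phi(x_j')\to0$ for every $\phi\in C(Y)$ whenever $|x_j|\to\infty$ and $|x_j-x_j'|/|x_j|\to0$. The largest such $Y$ is the sublinear Higson compactification [DS, CDSV].

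**Theorem 4.** *In both cases, every $u\in X'$ has a smallest $Y$-carrier if and only if $Y$ is sublinear.*

So there is a finest notion of support at infinity of this kind. The compactification that provides it is independent of $\alpha$ and $\beta$, and is strictly larger than the radial one.

The convexity hypothesis in Corollary 2 is necessary in the following sense.

**Theorem 5.** *Let $k\ge2$ and let $\alpha\ge0$ be nondecreasing. Let $\beta$ be continuous and nondecreasing, with $\beta(0)=0$ and $t\mapsto\beta(e^t)$ convex. Suppose $\mathcal E^\beta_\alpha(\mathbb R^k)$ contains a nonconstant function. Then (D), (U) and (I) all hold if and only if the greatest convex minorant $\beta_c$ of $\beta$ satisfies $\beta(s)\le\beta_c(Cs)+C$ for some $C$. Otherwise (I) fails for any two distinct lines through the origin.*

Soloviev's second question has a negative answer.

**Proposition 6.** *Let $k\ge2$ and let $K\ne\{0\},\mathbb R^k$ be a closed cone. Then $S^\nu(K)$ is not sequentially complete. In particular, it is neither Montel nor reflexive.*

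**Method.** The scheme of cutting off and then solving a $\bar\partial$-equation comes from [So2, So3, Sm1]. So does the use of upper envelopes of translated functions. In [Sm1], the growth of $\alpha$ absorbs the polynomial loss in Hörmander's estimate. It also makes the spaces DFS, which gives (U) by the open mapping theorem.

Neither device is available in our generality. We replace the first by a uniform $\bar\partial$-estimate with no polynomial loss in $x$ (Lemma 8), using a twisting argument of Berndtsson and Charpentier [BC]. We replace the second by a description of the inductive limit topology through pointwise bounds (§5). Such a description can fail for general weighted spaces of holomorphic functions [BT].

## 3. Elementary estimates and peak functions

Convexity of $\beta$ gives
$$\beta(s)+\beta(t)\le\beta(s+t)\le\beta(2s)+\beta(2t),$$
and $t\beta(s)\le\beta(ts)$ for $t\ge1$. It also gives $\beta(s)+s\le\beta(Cs)+C$. Replacing $\beta(s)$ by $\beta(s)+s$ therefore changes neither the spaces, nor the hypotheses, nor condition (2). We may assume $\beta(s)\ge s$.

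For a 2-Lipschitz function $p\ge0$ on $\mathbb R^k$, put
$$\sigma_{p,n}(z)=-\alpha(|x|/n)+\beta(n|y|)+\beta(np(x)).$$
For $p=d^{(n)}$ we have $\sigma_{p,n}=\rho_{d,n}$, and $\sigma_{p,m}\le\rho_{d,m}$ for $m\ge n$. Constants in §§3–4 never depend on $p$.

Monotonicity of $\alpha$ and $\beta$, together with $s+t\le2\max(s,t)$, gives
$$\sigma_{p,n}(z)\le\sigma_{p,2n}(z')+\alpha(t)+2\beta(4nt)\qquad\text{if }|z-z'|\le t.\tag{3}$$
Superadditivity of $\beta$ gives, for integers $b\ge0$,
$$\sigma_{p,n}(z)+\beta(b|y|)+\beta(bp(x))\le\sigma_{p,n+b}(z).\tag{4}$$

By (3), we may translate and dilate a nonzero element of $\mathcal E^\beta_\alpha(\mathbb R^k)$ to obtain an entire $\varphi$ and an integer $b \geq 1$ with
$$\varphi(0)=1,\qquad|\varphi(z)|\le C_0e^{-\alpha(|x|)+\beta(b|y|)}.\tag{5}$$
If $\alpha=0$, we can take $\varphi=1$.

Apply the two-constants theorem to $\varphi(w,0,\dots,0)$ in $\{|w|<2s\}\setminus[s,2s]$. The harmonic measure $\gamma\in(0,1)$ of the slit at $0$ is independent of $s$. We get $0\le\log C_0-\gamma\alpha(s)+\beta(2bs)$, and hence
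$$\alpha(s)\le\beta(Cs)+C.\tag{6}$$

Put $\Sigma(z)=\prod_{j=1}^k(\sin z_j)/z_j$. Then $\Sigma(iy)\ge1$. Since $|\sin w/w|\le e^{|\operatorname{Im}w|}\min(1,1/|w|)$, we have $|\Sigma(z)|\le e^{k|y|}\min(1,k/|z|)$.

If $0\le M\le\beta(s)$, then $Mt\le M+\beta(ts)$ for all $t\ge0$, as one sees by treating $t\le1$ and $t\ge1$ separately. Thus, for $h>0$ and $0\le M\le\beta(s)$,
$$|\Sigma(z/h)|^M\le\big(e\min(1,kh/|z|)\big)^M\,e^{\beta(ks|y|/h)}.\tag{7}$$

**Lemma 7.** *For every $n$ there are $m\ge n$ and $C$ with the following property. For every 2-Lipschitz $p\ge0$ and every $\zeta\in\mathbb C^k$, there is an entire $P_\zeta$ with*
$$|P_\zeta(\zeta)|\ge e^{\sigma_{p,n}(\zeta)},\qquad|P_\zeta|\le Ce^{\sigma_{p,m}}.$$

*Proof.* Write $\zeta=\xi+i\eta$. We construct $P_\zeta$ as a product of three factors.

First, put $P_1(z)=\varphi(z-\zeta)\,e^{-\alpha(|\xi|/n)-\beta(2b|\eta|)}$. Since $\alpha(|x|/2n)\le\alpha(|\xi|/n)+\alpha(|x-\xi|)$,
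$$|P_1(z)|\le C_0e^{-\alpha(|x|/2n)+\beta(2b|y|)}.$$

Next, let $c+v\cdot y$ be an affine minorant of the convex function $\beta((n+2b)|y|)$, with equality at $y=\eta$. Put $P_2(z)=e^{c-iv\cdot z}$. Then
$$|P_2(z)|\le e^{\beta((n+2b)|y|)},\qquad|P_2(\zeta)|\ge e^{\beta(n|\eta|)+\beta(2b|\eta|)}.$$

Finally, put $D=p(\xi)$ and $M=\lfloor\beta(nD)\rfloor$. If $M=0$, let $P_3=e$. Otherwise let
$$P_3(z)=e^{M+1}\Sigma\big((z-\xi)/h\big)^M,\qquad h=D/(4e^2k).$$
In both cases $|P_3(\zeta)|\ge e^{\beta(nD)}$. For $M>0$, (7) gives
$$|P_3(z)|\le e^{1+\beta(4e^2k^2n|y|)}\min\Big(e^2,\frac{D}{4|z-\xi|}\Big)^M.$$
If $|x-\xi|\ge D/4$, the last factor is at most $1$. Otherwise $p(x)\ge D/2$, and that factor is at most $e^{2M}\le e^{\beta(4np(x))}$.

By superadditivity of $\beta$, the product $P_\zeta=P_1P_2P_3$ has the required properties. ∎

## 4. A uniform $\bar\partial$-estimate

We use Hörmander's theorem in the following form [H, Lemma 4.4.1]. Let $\Phi\in C^2(\mathbb C^k)$ have Levi form at least $c(z)|w|^2$, where $c$ is positive, continuous and bounded. Let $\omega$ be a $\bar\partial$-closed $(0,1)$-form. If the right side of
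$$\int|u|^2e^{-\Phi}\le2\int|\omega|^2c^{-1}e^{-\Phi}\tag{8}$$
is finite, then $\bar\partial u=\omega$ has a solution satisfying (8).

We also use the local estimate, for smooth $u$ on $B=\{|z-z_0|\le1\}$,
$$|u(z_0)|\le C\big(\|u\|_{L^2(B)}+\sup_B|\bar\partial u|\big).\tag{9}$$
It follows from $\chi u=4\sum_j\partial_jE*\bar\partial_j(\chi u)$. Here $E$ is the fundamental solution of the Laplacian, and $\chi$ is a cutoff supported in $B$ and equal to $1$ near $z_0$.

**Lemma 8.** *For every $n$ there are $m\ge n$ and $C$ with the following property. If $p\ge0$ is 2-Lipschitz, $g\in C^\infty(\mathbb C^k)$ and $|\bar\partial g|\le e^{\sigma_{p,n}}$, then there is an entire $F$ with $|g-F|\le Ce^{\sigma_{p,m}}$.*

*Proof.* The functions $P_\zeta$ of Lemma 7 are locally uniformly bounded, hence equicontinuous. So $\sup_\zeta\log|P_\zeta|$ is continuous and plurisubharmonic. Convolve it with a radial mollifier supported in the unit ball. By the submean inequality and (3), this gives a smooth plurisubharmonic $\phi$ with
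$$\sigma_{p,n}\le\phi\le\sigma_{p,m_1}+C$$
for some $m_1$.

Put $H(z)=\sum_j\int_0^{y_j}\arctan s\,ds$. Then $0\le H\le2k|y|$, and the Levi form of $H$ is at least $|w|^2/(4(1+|y|^2))$.

Let $q=k+2$, $0<\varepsilon\le1$ and $a\in\mathbb R^k$. Put
$$\Phi=2\phi+4(8q^2+q)H+q\log(1+\varepsilon|z|^2),$$
$$\psi=-q\log(1+|z-a|^2),\qquad c=\frac{8q^2}{1+|y|^2}.$$
Since $a$ is real, $|z-a|\ge|y|$. The Levi form of $\psi$ is therefore at least $-q|w|^2/(1+|y|^2)$. So both $\Phi$ and $\Phi+\psi$ have Levi form at least $c|w|^2$. Also $|\bar\partial\psi|^2\le c/8$.

Let $\omega=\bar\partial g$. The last term of $\Phi$ makes $\int|\omega|^2c^{-1}e^{-\Phi}$ finite. Let $u$ be the solution of $\bar\partial u=\omega$ of least norm in $L^2(e^{-\Phi})$. It does not depend on $a$, and $u=g-F_\varepsilon$ with $F_\varepsilon$ entire.

Since $\psi\le0$, we have $ue^\psi\in L^2(e^{-\Phi-\psi})\subset L^2(e^{-\Phi})$. The function $u$ is orthogonal to the entire functions in $L^2(e^{-\Phi})$. Hence $ue^\psi$ is orthogonal to the entire functions in $L^2(e^{-\Phi-\psi})$. It is thus the solution of least norm in that space of
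$$\bar\partial v=(\omega+u\bar\partial\psi)e^\psi.$$
Apply (8) with the weight $\Phi+\psi$. The finite number $I=\int|u|^2e^{\psi-\Phi}$ satisfies
$$I\le2\int|\omega+u\bar\partial\psi|^2c^{-1}e^{\psi-\Phi}\le4\int|\omega|^2c^{-1}e^{\psi-\Phi}+\frac I2.$$
Since $|\omega|^2e^{-\Phi}\le1$, it follows that
$$I\le\int_{\mathbb C^k}(1+|z-a|^2)^{1-q},$$
which is a finite constant independent of $a$ and $\varepsilon$.

Given $z_0$, choose $a=\operatorname{Re}z_0$. On the unit ball about $z_0$, both $H$ and $-\psi$ are $O(1+|\operatorname{Im}z_0|)$. From (9), (3) and (4) we obtain
$$|g(z_0)-F_\varepsilon(z_0)|\le C\big(1+\varepsilon(1+|z_0|)^2\big)^{q/2}e^{\sigma_{p,m}(z_0)},$$
with $C$ and $m$ independent of $z_0$ and $\varepsilon$. By Montel's theorem, $F_\varepsilon$ converges locally uniformly along some sequence $\varepsilon\to0$. Its limit is the required $F$. ∎

## 5. Pointwise bounds determine the topology

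Fix $d\in\mathcal L$ and write $\rho_n=\rho_{d,n}$. In this section $L=1$ in case (E), and $L$ is any positive integer in case (S).

**Proposition 9.** *For every sequence $M_n\ge0$ there is a sequence $N_n\ge0$, independent of $L$, with the following property. If $f$ is entire and*
$$|f|\le\max_{1\le n\le J}e^{\rho_n-N_nL}$$
*for some $J$, then $f$ is a finite sum $\sum_nf_n$ of entire functions with $|f_n|\le e^{\rho_n-M_nL}$.*

*Proof.* **Step 1: an entire partition of unity.** Define $r=r_L$ by $\beta(r)=L$, so that $r\ge r_1>0$. Put
$$\theta(z)=\Sigma(z/r)^{2L},\qquad\Gamma=(r/L)\mathbb Z^k.$$
By (7),
$$|\theta(z)|\le\big(e\min(1,kr/|z|)\big)^{2L}e^{\beta(2k|y|)}.\tag{10}$$
For real $s$ we have $\sum_{i\in\mathbb Z}\min(1,L/|s-i|)^2\le4L+1$. Estimating each factor of $\Sigma$ separately gives
$$\sum_{\xi\in\Gamma}|\theta(z-\xi)|\le(4L+1)^ke^{2kL|y|/r}\le e^{6kL+\beta(2k|y|)},\tag{11}$$
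with locally uniform convergence.

The Fourier transform of $\theta^2$ is supported in $[-4L/r,4L/r]^k$. This cube meets the dual lattice $(2\pi L/r)\mathbb Z^k$ only at $0$. By Poisson summation,
$$\sum_{\xi\in\Gamma}\theta(z-\xi)^2=I_L\tag{12}$$
is constant. Taking $z=0$ shows that $I_L\ge1$.

**Step 2: choice of constants.** Choose a rapidly increasing sequence $1\le n_0<n_1<\cdots$ and put $w_j=\rho_{n_j}$. We can arrange the following, with all choices independent of $L$.

- **(i)** $w_j(z)\le w_{j+1}(z')+A(j,R)L$ if $|z-z'|\le Rr$, where $A\ge0$ is nondecreasing in both variables.
- **(ii)** $w_j+\beta(2k|y|)\le w_{j+1}$.
- **(iii)** If $g$ is smooth and $|\bar\partial g|\le e^{w_j}$, then $|g-F|\le C_je^{w_{j+1}}$ for some entire $F$.

These follow from (3), (4) and Lemma 8, respectively. For (i) in case (S), we use $\alpha=0$ and the doubling condition, which gives $\beta(4n_jRr)\le C(j,R)L$.

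Let $0\le T_1\le T_2\le\cdots$ be fixed in Step 5. Choose $1\le R_1<R_2<\cdots$ with $(ek/R_j)^2\le e^{-T_{j+1}}$. Put
$$A_j=A(j,R_j+1),\qquad G_j=T_j+2A_j+2,$$
$$N_i=2+T_{i+1}+2A_{i+1}+G_1+\dots+G_{i+1}.$$

**Step 3: estimates around one lattice point.** Let $f$ satisfy the hypothesis. Fix $\xi\in\Gamma$ and put $g=f\,\theta(\cdot-\xi)$. Since $\rho_i\le w_{i-1}$, (10) and (ii) give
$$|g(z)|\le\big(e\min(1,kr/|z-\xi|)\big)^{2L}\max_{1\le i\le J}e^{w_i(z)-N_iL}.\tag{13}$$

Let $l$ be the largest $j\in\{2,\dots,J+1\}$ such that
$$w_j(\xi)-w_{j-1}(\xi)\ge G_jL.$$
If there is no such $j$, let $l=1$. Put $B_j=\{|z-\xi|\le(R_j+1)r\}$ and
$$Z_l=B_l,\qquad Z_j=B_j\cap\{|z-\xi|\ge R_{j-1}r\}\quad(l<j\le J+1),$$
$$Z_{J+2}=\{|z-\xi|\ge R_{J+1}r\}.$$
We claim that
$$|g|\le e^{w_{j+1}-T_jL}\quad\text{on }Z_j,\qquad l\le j\le J+2.\tag{14}$$
Let $z\in Z_j$ and consider the $i$-th term of (13). There are three possibilities.

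*Suppose $i\ge j-1$.* Then $j\le i+1\le J+1$ and $z\in B_{i+1}$. Using (i), the maximality of $l$, and (i) again,
$$\begin{aligned}w_i(z)&\le w_{i+1}(\xi)+A_{i+1}L\\&\le w_j(\xi)+(A_{i+1}+G_1+\dots+G_{i+1})L\\&\le w_{j+1}(z)+(N_i-2-T_{i+1})L.\end{aligned}$$
The prefactor in (13) is at most $e^{2L}$, and $T_{i+1}\ge T_j$. So this term obeys (14).

*Suppose $i\le j-2$ and $j>l$.* By the choice of $R_{j-1}$, the prefactor is at most $e^{-T_jL}$. Since $w_i\le w_{j+1}$, this term obeys (14).

*Suppose $i\le j-2$ and $j=l$.* Then $l\ge3$, so the inequality defining $l$ holds. Hence
$$w_i(z)\le w_{l-1}(\xi)+A_lL\le w_l(\xi)+(A_l-G_l)L\le w_{l+1}(z)-(T_l+2)L.$$
Again the term obeys (14), and the claim is proved.

**Step 4: local decomposition.** Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Put
$$\chi_j(z)=\chi(|z-\xi|/r-R_j)\quad(l\le j\le J+1),\qquad\chi_{l-1}=0,\quad\chi_{J+2}=1.$$
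The function $\chi_j-\chi_{j-1}$ vanishes off $Z_j$. The form $\bar\partial\chi_j$ vanishes off $Z_{j+1}$ and is bounded by $\sup|\chi'|/r_1$. By (14) and (iii), there are entire $F_j$ with
$$|\chi_jg-F_j|\le C_j'e^{w_{j+3}-T_{j+1}L}\qquad(l\le j\le J+1).$$

Set $F_{l-1}=0$ and $F_{J+2}=g$. Put $g_{\xi,j}=F_j-F_{j-1}$ for $l\le j\le J+2$, and $g_{\xi,j}=0$ for $j<l$. For $j\ge l$,
$$g_{\xi,j}=(F_j-\chi_jg)+(\chi_j-\chi_{j-1})g+(\chi_{j-1}g-F_{j-1}).$$
Therefore
$$f\,\theta(\cdot-\xi)=\sum_{j=1}^{J+2}g_{\xi,j},\qquad|g_{\xi,j}|\le C_j''e^{w_{j+3}-T_jL}.$$
The constants $C_j''\ge1$ do not depend on $f$, $\xi$, $J$, $L$ or the sequence $(T_j)$.

**Step 5: summation.** By (12), $f$ is the sum over $1\le j\le J+2$ of the entire functions
$$I_L^{-1}\sum_{\xi\in\Gamma}g_{\xi,j}\,\theta(\cdot-\xi).$$
By (11) and (ii), the $j$-th of these is bounded by $C_j''e^{w_{j+4}-(T_j-6k)L}$. Choose the nondecreasing sequence $T_j$ so that
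$$T_j\ge M_{n_{j+4}}+6k+\log C_j''.$$
The $j$-th function then serves as $f_{n_{j+4}}$, and the other $f_n$ are zero. ∎

For case (S) we need one more function. Let $\Psi$ be the Fourier–Laplace transform of an even, nonnegative, smooth function supported in the unit ball, normalized by $\int_{\mathbb R^k}\Psi^2=1$. Write $\Psi_a=\Psi(\cdot-a)$. Then $\Psi$ is real on $\mathbb R^k$ and $\Psi(0)>0$. By the Paley–Wiener theorem and Poisson summation,
$$|\Psi(z)|\le K_Ne^{|y|-N\lambda(x)}\quad(N\ge0),\qquad\sum_{a\in\mathbb Z^k}\Psi_a^2=1,\tag{15}$$
with constants $K_N\ge1$. Note also that $\lambda\ge1$ and $\lambda(x+x')\le\lambda(x)+\lambda(x')$.

**Corollary 10.** *For every neighbourhood $V$ of $0$ in $X(d)$ there are numbers $\tilde N_n\ge0$ with the following property. If $f\in X(d)$ and*
$$|f(z)|\le\max_{1\le n\le J}e^{\rho_n(z)-\tilde N_n\lambda(x)}\qquad(z\in\mathbb C^k)\tag{16}$$
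*for some $J$, then $f\in V$.*

*Proof.* We may assume $V$ is absolutely convex. Since $\lambda\ge1$, there are $Q_n\ge0$ such that $h\in X_n(d)$ and $|h|\le e^{\rho_n-Q_n\lambda}$ imply $h\in2^{-n}V$. In case (E), apply Proposition 9 with $M_n=Q_n$ and take $\tilde N_n=N_n$.

In case (S), (15) gives $|\Psi_a(z)|\le K_Qe^{|y|-Q\lambda(x)+Q\lambda(a)}$ for every $Q\ge0$. So we can choose $M_n$ large enough that
$$\sum_{a\in\mathbb Z^k}e^{-M_n\lambda(a)}|\Psi_a(z)|\le e^{|y|-Q_{n+1}\lambda(x)}.$$
Take $N_n$ from Proposition 9, and put $\tilde N_n=2N_{n+1}+\log K_{2N_{n+1}}$.

Let $f\in X(d)$ satisfy (16), and put $L_a=\lceil\lambda(a)\rceil\le2\lambda(a)$. By (15), (4) and subadditivity of $\lambda$,
$$|f\Psi_a|\le\max_{n\le J}e^{\rho_{n+1}-N_{n+1}L_a}.$$
Proposition 9, with $L=L_a$, gives finite decompositions $f\Psi_a=\sum_nf_{a,n}$ with $|f_{a,n}|\le e^{\rho_n-M_n\lambda(a)}$.

For $t>0$, the finite sum $h_n=\sum_{|a|\le t}f_{a,n}\Psi_a$ belongs to $X_{n+1}(d)$ and satisfies $|h_n|\le e^{\rho_{n+1}-Q_{n+1}\lambda}$. Hence
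$$\sum_{|a|\le t}f\Psi_a^2=\sum_nh_n\in\tfrac12V.$$
Finally, if $f\in X_s(d)$, then (15) gives $\|f\Psi_a^2\|_{d,s+2,N}\le C_Ne^{-(k+1)\lambda(a)}$ for every $N$. So the left side converges to $f$ in $X(d)$ as $t\to\infty$. Thus $f\in V$. ∎

## 6. Proofs of Theorem 1 and its corollaries

For a measurable set $G\subset\mathbb R^k$, let $\chi_G(x)$ be the convolution of its indicator with a fixed smooth probability density supported in the unit ball. The gradient of $\chi_G$ is bounded independently of $G$.

**Part (a) in case (E).** Let $f$ be entire with $|f|\le e^{\sigma_{p,n}}$, where $p=d^{(n)}$. For $R>2$, put $\chi=\chi_{\{p\le R\}}$ and $p_R=\min(p,R+2)$. We have $p=p_R$ on the support of $\chi$, and $p\ge R-2$ on the support of $1-\chi$. By (4),
$$|(1-\chi)f|\le e^{\sigma_{p,n+1}-\beta(R-2)},\qquad|\bar\partial(\chi f)|\le Ce^{\sigma_{p_R,n+1}-\beta(R-2)}.$$
Lemma 8 gives entire $F_R$ with
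$$|\chi f-F_R|\le Ce^{\sigma_{p_R,m}-\beta(R-2)},$$
where $C$ and $m$ are independent of $R$. Since $p_R$ is bounded and $|\chi f|\le e^{\sigma_{p_R,n}}$, we have $F_R\in X$. Moreover $F_R\to f$ in $X_m(d)$ as $R\to\infty$.

**Surjectivity in (b), case (E).** Let $f\in X_n(d_1\vee d_2)$. Put $p_i=d_i^{(n)}$ and $\chi=\chi_{\{p_1\ge p_2\}}$. The operation $d\mapsto d^{(n)}$ commutes with $\vee$ and $\wedge$. We have $p_2\le p_1+4$ on the support of $\chi$, and $p_1\le p_2+4$ on the support of $1-\chi$. Hence
$$|\chi f|\le Ce^{\sigma_{p_1,2n}},\qquad|(1-\chi)f|\le Ce^{\sigma_{p_2,2n}},\qquad|\bar\partial(\chi f)|\le Ce^{\sigma_{p_1\wedge p_2,2n}}.$$
Lemma 8 gives an entire $F$ with $|\chi f-F|\le Ce^{\sigma_{p_1\wedge p_2,m}}$. Then $F\in X(d_1)$ and $F-f\in X(d_2)$.

**The same two statements in case (S).** Let $f\in X_n(d)$, normalized so that $|f|\le e^{\rho_{d,n}}$. Put
$$\tilde\alpha(s)=\min\Big(\sqrt s,\ -\log\sup_{|x|\ge s,\ y\in\mathbb R^k}|f(z)|e^{-\rho_{d,n}(z)}\Big).$$
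This function is nonnegative and nondecreasing, and $\tilde\alpha(s)/\log s\to\infty$. The space $\mathcal E^\beta_{\tilde\alpha}(\mathbb R^k)$ contains $S^0_2(\mathbb R^k)$, which is nontrivial [GS, §IV.8].

Let $\tilde X$ denote the case (E) spaces for $(\tilde\alpha,\beta)$. Then $f\in\tilde X(d)$, and $\tilde X(d')\subset X(d')$ continuously for every $d'\in\mathcal L$. So density and surjectivity follow from case (E).

**The rest of (b).** Since $\rho_{d_1\wedge d_2,n}=\min(\rho_{d_1,n},\rho_{d_2,n})$, we have $X(d_1\wedge d_2)=X(d_1)\cap X(d_2)$ as sets. The sequence is therefore exact. Its terms are (LF)-spaces, and they are Hausdorff because point evaluations are continuous. A continuous linear surjection between Hausdorff (LF)-spaces is open [MV, Theorem 24.30]. So the second map is open.

Let $V$ be a neighbourhood of $0$ in $X(d_1\wedge d_2)$, and take $\tilde N_n$ from Corollary 10. Let $U_i$ be the set of $f\in X(d_i)$ satisfying (16), for some $J$, with the weights $\rho_{d_i,n}$. The set $U_i$ is absolutely convex and contains a neighbourhood of $0$ in each $X_n(d_i)$. Hence it is a neighbourhood of $0$ in $X(d_i)$.

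At each point $z$ there is one index $i$ such that $\rho_{d_1\wedge d_2,n}(z)=\rho_{d_i,n}(z)$ for all $n$ simultaneously. So every $f\in U_1\cap U_2$ satisfies (16) for $d_1\wedge d_2$. Thus $U_1\cap U_2\subset V$, and the first map is a topological embedding.

**Part (c).** If $d\le d'$, then $X'(d')\subset X'(d)$. This gives one inclusion in each identity.

By (b) and the Hahn–Banach theorem, a continuous functional on $X(d_1\wedge d_2)$ extends to $X(d_1)\oplus X(d_2)$. This proves the first identity.

Suppose $u$ has continuous extensions $u_i$ to $X(d_i)$, $i=1,2$. By (a), they agree on $X(d_1\wedge d_2)$. So $(f_1,f_2)\mapsto u_1(f_1)-u_2(f_2)$ vanishes on the kernel of the open surjection in (b). It induces a continuous extension of $u$ to $X(d_1\vee d_2)$.

**Part (d).** If (2) holds, we may take $m\ge n$, and then the inequality holds on $\mathbb C^k$. Thus $X(d_1)\subset X(d_2)$ continuously, and $X'(d_2)\subset X'(d_1)$.

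Conversely, suppose (2) fails for some $n$. Choose $\xi_m\in\mathbb R^k$ with
$$\rho_{d_1,n}(\xi_m)>\rho_{d_2,m}(\xi_m)+m\lambda(\xi_m),$$
and put $v_m(f)=e^{-\rho_{d_2,m}(\xi_m)}f(\xi_m)$. The functionals $v_m$ are equicontinuous on each $X_s(d_2)$. Hence $u_c=\sum_mc_mv_m$ belongs to $X'(d_2)$ for every $c\in\ell^1$.

Apply Lemma 7 at $\xi_m$ with the bounded function $p=\min\big(d_1^{(n)},d_1^{(n)}(\xi_m)\big)$. Multiply the resulting function by $e^{-m\lambda(\xi_m)/2}\,\Psi_{\xi_m}/\Psi(0)$. This gives $f_m\in X$ and an index $s$, independent of $m$, such that
$$|v_m(f_m)|\ge e^{m/2},\qquad\|f_m\|_{d_1,s,N}\le C_Ne^{(N-m/2)\lambda(\xi_m)}.$$
In particular, $(f_m)$ is bounded in $X(d_1)$.

If every $u_c$ belonged to $X'(d_1)$, then $\sup_m|u_c(f_m)|$ would be finite for every $c\in\ell^1$. The Banach–Steinhaus theorem would give $\sup_{j,m}|v_j(f_m)|<\infty$, a contradiction. This completes the proof of Theorem 1. ∎

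**Proof of Corollary 2.** Statement (D) is part (a), with $\tau=0$, applied to $\delta_W$ for each conic neighbourhood $W$.

Now take $\tau=1$. For a closed cone $K$, the cones
$$W_n=\{x:\delta_K(x)<|x|/n\}\cup\{0\}$$
form a basis of conic neighbourhoods. The function $\delta_K^{(n)}$ is 2-Lipschitz and vanishes on $W_n$. Off $W_n$ we have $\delta_{W_n}\le\delta_K\le2\delta_K^{(2n)}$. Hence
$$\tfrac12\delta_K^{(n)}\le\delta_{W_n}\le2\delta_K^{(2n)}.$$
So $X(\delta_K)$ is the space over $K$ defined in §1, with the same topology.

Clearly $\delta_{K_1}\wedge\delta_{K_2}=\delta_{K_1\cup K_2}$. Put $d=\delta_{K_1}\vee\delta_{K_2}$ and $\delta=\delta_{K_1\cap K_2}$. These are continuous, positively homogeneous functions with the same zeros, and $d\le\delta\le|x|$. By compactness of the sphere, for each $n$ there is $m$ such that $\delta(x)\ge|x|/n$ implies $d(x)\ge2|x|/m$. Therefore $\delta^{(n)}\le m\,d^{(m)}$, and $X(d)=X(\delta)$ topologically. Now apply (b) and (c). ∎

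**Proof of Corollary 3.** The general assertions are (a), (c) and (d) with $\tau=0$. Put $q=1/(1-\nu)$. For $S^\nu_\mu$, the inequality in (2) reads
$$(nd_1)^q\le(md_2)^q+(n^{-1/\mu}-m^{-1/\mu})|x|^{1/\mu}+C.$$
Taking $q$-th roots, with $n$ large, gives the stated condition. Conversely, raise the stated condition to the power $q$, with $(3n\varepsilon)^q\le n^{-1/\mu}-(2n)^{-1/\mu}$, and take $m\ge2n$ large.

For $S^\nu$, the inequality reads $(nd_1)^q\le(md_2)^q+C\log(e+|x|)$. Taking $q$-th roots or powers again gives the equivalence. ∎

## 7. Proof of Theorem 4

Here $\tau=0$. The whole boundary $Y\setminus\mathbb R^k$ is a $Y$-carrier of every $u$, because $d_O$ is bounded for each of its neighbourhoods $O$.

**Sufficiency.** Let $Y$ be sublinear, let $K_1,K_2$ be $Y$-carriers of $u$, and let $O\supset K_1\cap K_2$ be open. Since $Y$ is compact and Hausdorff, there are open sets $O_i\supset K_i$ with $\bar O_1\cap\bar O_2\subset O$. We claim that
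$$d_O\le C\big(1+(d_{O_1}\vee d_{O_2})\big).\tag{17}$$
If not, there are points $x_j$ with
$$|x_j|\ge d_O(x_j)>j\big(1+(d_{O_1}\vee d_{O_2})(x_j)\big).$$
Then $x_j\notin O$ and $|x_j|\to\infty$. For $i=1,2$ there are $x_j^i\in O_i\cap\mathbb R^k$ with $|x_j-x_j^i|<|x_j|/j$.

A cluster point of $(x_j)$ lies outside $O$, hence outside one of the sets $\bar O_i$. Take $\phi\in C(Y)$ equal to $1$ at that point and to $0$ on that $\bar O_i$. Then $\phi(x_j)-\phi(x_j^i)$ does not tend to $0$. This contradiction proves (17).

By (17) and Theorem 1(c),(d), $u\in X'(d_O)$. So finite intersections of $Y$-carriers are $Y$-carriers. By compactness, an open set containing the intersection of all $Y$-carriers contains a finite intersection of them. Hence the full intersection is the smallest $Y$-carrier.

**Necessity.** Suppose $Y$ is not sublinear. Passing to subsequences, we obtain $\phi\in C(Y)$ and sequences with $|x_j|\to\infty$ and $t_j=|x_j-x_j'|=o(|x_j|)$, such that $\phi(x_j)$ and $\phi(x_j')$ have different limits. The cluster sets $K,K'$ of the two sequences are disjoint closed subsets of $Y\setminus\mathbb R^k$.

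Let $F$ and $F'$ be the sets of terms of the two sequences, and put $d=\delta_F\vee\delta_{F'}$. An open neighbourhood $O$ of $K$ contains all but finitely many $x_j$, so $d_O\le d+C$. The same holds for $K'$. Thus both $K$ and $K'$ are $Y$-carriers of every $u\in X'(d)$.

If smallest $Y$-carriers always existed, the empty set would be a $Y$-carrier of each such $u$. Taking $O=\varnothing$, we would get $X'(d)\subset X'(|\cdot|)$. By Theorem 1(d), for each $n$ there would be $m$ and $C$ with
$$\beta(n|x_j|)-\alpha(|x_j|/n)\le\beta(mt_j)+C\lambda(x_j).$$
For large $n$, (6) shows that the left side is at least $\beta(|x_j|)+|x_j|-C$. For large $j$, the right side is at most $\beta(|x_j|)+C\log(e+|x_j|)$. This is impossible. ∎

**Example.** The last computation, with $t_j=0$, shows that every unbounded set sharply carries a functional that is not carried by $\{0\}$. On $\mathbb R$, take such functionals for the sets $\{4^j:j\ge1\}$ and $\{2\cdot4^j:j\ge1\}$. Both have minimal carrier cone $[0,\infty)$. Their smallest carriers in the sublinear Higson compactification are nonempty and disjoint, because $\cos(\pi\log_2(1+|x|))$ separates them.

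## 8. Proof of Theorem 5

In this section $\beta$ is not assumed convex. By the three-lines theorem, if $h$ is entire on $\mathbb C$ and $t\ge0$, then
$$|h(w)|\le e^{\beta(t|\operatorname{Im}w|)}\ \ \forall w\quad\Longrightarrow\quad|h(w)|\le e^{\beta_c(t|\operatorname{Im}w|)}\ \ \forall w.\tag{18}$$

**Step 1: the space for $\beta_c$ is nontrivial.** Inequality (3) used only monotonicity, so there is a nonconstant $\varphi$ satisfying (5). Applying (18) to $\varphi(x+wy)/C_0$ gives $|\varphi(z)|\le C_0e^{\beta_c(b|y|)}$. By Liouville's theorem, $\beta_c\not\equiv0$. The proof of (6) now gives
$$\alpha(s)\le\beta_c(Cs)+C.\tag{19}$$

If $|y|\le|x|/4$, apply the two-constants theorem to $\varphi(x+wy)$ in the upper half of $\{|w|<2\}$, at $w=i$. For an absolute constant $\gamma_1>0$ we get
$$\log|\varphi(z)|\le\log C_0-\gamma_1\alpha(|x|/2)+\beta_c(2b|y|).$$
If $|y|>|x|/4$, then (19) gives $\alpha(|x|/2)\le\beta_c(C|y|)+C$. Hence $\varphi^q\in\mathcal E^{\beta_c}_\alpha(\mathbb R^k)$ for any integer $q\ge1/\gamma_1$.

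If $\beta(s)\le\beta_c(Cs)+C$, the spaces for $\beta$ and $\beta_c$ coincide, and Corollary 2 applies. Assume from now on that there is no such $C$.

Put $\mathcal F=\mathcal E^{\beta_c}_\alpha(\{0\})$. By (19), this is the inductive limit of the spaces defined by $|f(z)|\le Ce^{\beta_c(m|z|)}$. It contains the polynomials and embeds continuously in $\mathcal E^\beta_\alpha(\{0\})$. By Corollary 2, $\mathcal E^{\beta_c}_\alpha(\mathbb R^k)$ is dense in $\mathcal F$.

**Step 2: if $K$ is a line through $0$, then $\mathcal E^\beta_\alpha(K)\subset\mathcal F$ continuously.** Let $f$ satisfy (1) with $C=1$. The set $W\cap(-W)\cap\{|x|<1\}$ contains a cube $\Omega$. For $v\in\Omega$, (18) gives $|f(wv)|\le e^{\beta_c(n|w|)}$. By Cauchy's inequalities, the homogeneous Taylor terms $f_j$ of $f$ satisfy
$$\sup_\Omega|f_j|\le t^{-j}e^{\beta_c(nt)}\qquad(t>0).$$
A polynomial of degree at most $j$ that is bounded by $1$ on $\Omega$ is bounded by $C_\Omega^j$ on the complex unit ball. This is Bernstein's growth lemma applied in each variable. Taking $t=2C_\Omega|z|$ and summing over $j$ gives
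$$|f(z)|\le2e^{\beta_c(2C_\Omega n|z|)}.$$

**Step 3: a counterexample to (I).** By our assumption, there are $s_m\ge1$ with
$$\beta(s_m)\ge2\beta_c((m+1)s_m)+4m.\tag{20}$$
The functional
$$u(f)=\sum_{m\ge1}e^{-m-\beta_c(ms_m)}f(s_m,0,\dots,0)$$
is continuous on $\mathcal F$. By Step 2, its restriction to $\mathcal E^\beta_\alpha(\mathbb R^k)$ is carried by every line through $0$. Suppose this restriction has a continuous extension $\hat u$ to $\mathcal E^\beta_\alpha(\{0\})$. By density, $\hat u=u$ on $\mathcal F$.

Put $a_j=\inf_{s>0}s^{-j}e^{\beta(s)/2}$ for $j\ge0$. Then
$$|a_jz_1^j|\le e^{\beta(|z|)/2}\le e^{\beta(2|y|)+\beta(2|x|)/2}.$$
For large $n$, (19) gives $\alpha(|x|/n)\le\frac12\beta(2|x|)+C$. So these monomials form a bounded set in $\mathcal E^\beta_\alpha(\{0\})$. All terms of $u(a_jz_1^j)$ are nonnegative, and therefore
$$a_js_m^j\le Ce^{m+\beta_c(ms_m)}\qquad\text{for all }j,m.$$

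Let $s\ge1$, and let $j$ be the integer part of a subgradient of the convex function $B(t)=\beta(e^t)/2$ at $t_0=\log s$. For $t\ge0$ we have $B(t)-jt\ge B(t_0)-(j+1)t_0$. For $t\le0$ we have $B(t)-jt\ge0\ge B(t_0)-(j+1)t_0-B(0)$. Hence
$$a_js^j\ge s^{-1}e^{(\beta(s)-\beta(1))/2}.$$
Since $\log s\le\beta_c(s)+C$, the last two displayed inequalities give
$$\tfrac12\beta(s_m)\le m+\beta_c((m+1)s_m)+C.$$
This contradicts (20) for large $m$. ∎

The second alternative in Theorem 5 does occur. Let $\beta(s)=s$ for $s\le1$, and let $\beta(e^t)$ interpolate $e^t$ linearly between the nodes $t=0,1,4,9,\dots$. Then $\beta_c(s)=s$, while $\beta(s)/s$ is unbounded.

## 9. Proof of Proposition 6

We have $S^\nu(K)=X(d)$ in case (S), with $\tau=1$ and $d=\delta_K$. Since the sphere is connected, there are unit vectors $v_j\notin K$, $j\ge1$, converging to a point of $K$.

Fix $j$ and choose $n\ge2$ with $d^{(n)}(v_j)>0$. The function $d^{(n)}$ is homogeneous and 2-Lipschitz. Hence, uniformly for $a$ on the ray through $v_j$,
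$$|x|\le C\big(d^{(n)}(x)+|x-a|\big).$$
By (15), the functions $\Psi_a^2$ with $a$ on this ray form a bounded set in $X_n(d)$. So the series
$$g_j=\sum_{i\ge1}2^{-ij}\,\Psi^2_{2^iv_j}$$
converges in $X(d)$.

Let $\pi$ be a continuous seminorm on $X(d)$. Its restriction to $X_2(d)$ is continuous, so (15) gives $\pi(\Psi_a^2)\le C|a|^N$ for some $C,N$ and all $|a|\ge1$. Thus $\pi(g_j)\le C$ for $j>N$. The partial sums of $\sum_j2^{-j}g_j$ therefore form a Cauchy sequence.

Suppose it has a limit $g\in X_m(d)$. Point evaluations are continuous and all terms are nonnegative on $\mathbb R^k$, so
$$g(2^iv_j)\ge2^{-j-ij}\Psi(0)^2\qquad\text{for all }i,j.$$
But $d^{(m)}(v_j)=0$ for large $j$. On the corresponding ray, $g$ must decrease faster than every power. This is a contradiction. ∎

## References

- **[BC]** B. Berndtsson, Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.
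- **[BT]** J. Bonet, J. Taskinen, *The subspace problem for weighted inductive limits of spaces of holomorphic functions*, arXiv:math/9405209.
- **[CDSV]** M. Cencelj, J. Dydak, J. Smrekar, A. Vavpetič, *Sublinear Higson corona and Lipschitz extensions*, arXiv:math/0608686.
- **[DS]** A. N. Dranishnikov, J. Smith, *On asymptotic Assouad–Nagata dimension*, arXiv:math/0607143.
- **[GS]** I. M. Gelfand, G. E. Shilov, *Generalized Functions*, Vol. 2, Academic Press, 1968.
- **[H]** L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.
- **[MV]** R. Meise, D. Vogt, *Introduction to Functional Analysis*, Oxford University Press, 1997.
- **[Sm1]** A. G. Smirnov, *Localization properties of highly singular generalized functions*, arXiv:math-ph/0512062.
- **[Sm2]** A. G. Smirnov, *Fourier transformation of Sato's hyperfunctions*, Adv. Math. 196 (2005), 310–345.
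- **[Sm3]** A. G. Smirnov, *On localization properties of Fourier transforms of hyperfunctions*, arXiv:0811.1342.
- **[So1]** M. A. Soloviev, *Towards a generalized distribution formalism for gauge quantum fields*, Lett. Math. Phys. 33 (1995), 49–59.
- **[So2]** M. A. Soloviev, *An extension of distribution theory and of the Paley–Wiener–Schwartz theorem related to quantum gauge theory*, Comm. Math. Phys. 184 (1997), 579–596.
- **[So3]** M. A. Soloviev, *Carrier cones of analytic functionals*, arXiv:math-ph/0507011.
- **[So4]** M. A. Soloviev, *Decomposition theorems and kernel theorems for a class of functional spaces*, arXiv:0708.0806.
- **[So5]** M. A. Soloviev, *Two classes of generalized functions used in nonlocal field theory*, arXiv:math-ph/0605065.
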